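\documentclass[11pt,fleqn]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{\partial}
\newcommand{\CL}{\mathop{\rm CL}\nolimits}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\res}{\mathop{\rm res}\nolimits}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathsf E}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
{\theoremstyle{definition}\newtheorem{note}{Note}}

\begin{document}

\par\noindent{\LARGE\bf A Gap Theorem for Local Conservation Laws\\ of Evolution Equations of Arbitrary Order\par}

{\vspace{5mm}\par\noindent\hspace*{8mm}\parbox{140mm}{\small
We prove that for each $n\geqslant2$ there is a number $N(n)$ such that
an analytic $(1+1)$-dimensional evolution equation of order~$n$
with more than $N(n)$ independent local conservation laws has infinitely many of them.
Such an equation is linearizable by a differential substitution or has conservation laws of arbitrarily high order.
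Two conservation laws of sufficiently high order already imply infinitely many,
and in each order the existence of infinitely many conservation laws is decided by a finite test.
}\par\vspace{4mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Bryant and Griffiths~\cite{BG} found a gap in the number of independent conservation laws
of a time-independent second-order evolution equation in one space variable.
This number is at most two or infinite, and in the latter case the equation is linearizable.
Popovych and Samoilenko~\cite{PS} extended this result to time-dependent equations
and gave contact normal forms for the different cases.

We ask whether the gap persists in the entire class
\begin{equation}\label{Eq}
u_t=F(t,x,u_0,u_1,\dots,u_n),\qquad u_i=\p^iu/\p x^i,\quad n\geqslant2,\quad F_{u_n}\ne0.
\end{equation}
For even~$n$ the orders of conservation laws are bounded~\cite{Ibr},
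and a classification has been announced in~\cite[Section~1]{PB}.
Our main concern is odd~$n$.
Here there is no such bound, and the Korteweg--de Vries equation has infinitely many conservation laws without being linearizable.
The absence of a counterpart of the second-order picture was pointed out in~\cite{PSe}.
The available results give normal forms of equations with a few low-order conservation laws~\cite{Fol,PSe,Wang}
or complete lists of conservation laws for special families, see, e.g.,~\cite{Vod}.

The symmetry approach~\cite{HS,MSS,SS} derives necessary integrability conditions from conservation laws of high order.
These conditions form an infinite sequence, of which finitely many conservation laws yield only an initial segment.
In particular classes an initial segment has been shown to suffice by listing all equations that satisfy it.
Thus, six conditions are used in~\cite{MS} for the equations $u_t=u_3+g(x,u,u_1,u_2)$.
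For symmetries, Sanders and Wang~\cite{SW} proved in all orders that one implies infinitely many,
provided that the equation is polynomial and homogeneous.
The results below concern conservation laws, require only analyticity and do not rely on any classification.

Throughout, $\mathcal L$ is an equation~\eqref{Eq} with $F$ holomorphic and $F_{u_n}$ nowhere zero
on a connected open set $U\subset\mathbb C^{n+3}$.
By~$D$ and~$D_t$ we denote the total derivatives with respect to~$x$ and~$t$ on~$\mathcal L$.
For a point $p$ of the jet space $U\times\mathbb C^\infty$, taken with the product topology,
$\CL_p(\mathcal L)$ is the space of germs at~$p$ of local conservation laws~\cite{Olver}.
They may depend explicitly on~$t$ and~$x$.
The \emph{order} of a conservation law is the order of its characteristic.
\emph{Generic} points are those of a dense countable intersection of open sets.

We call $\mathcal L$ \emph{linearizable by a differential substitution} if near some point there are differential functions $y$ and~$w$
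with $Dy\ne0$ and $dt\wedge dy\wedge dw\ne0$ such that $w$ satisfies a linear equation in the variables $(t,y)$:
\begin{equation}\label{Lin}
D_tw-(D_ty)D_yw=\sum_{i=0}^na_i(t,y)D_y^iw,\qquad D_y=\frac1{Dy}D,\quad a_n\ne0.
\end{equation}

Our results are the following two theorems.

\begin{theorem}\label{T1}
For each $n\geqslant2$ there is a number $N=N(n)$ such that every equation~$\mathcal L$ of order~$n$
has exactly one of the following properties:

1) $\dim\CL_p(\mathcal L)\leqslant N$ at all points~$p$;

2) $\dim\CL_p(\mathcal L)=\infty$ at generic points~$p$.

\noindent
Case 2 occurs if and only if $\mathcal L$ is linearizable by a differential substitution,
or $n$ is odd and $\mathcal L$ has conservation laws of arbitrarily high order at some point.
Case 2 also occurs whenever $\mathcal L$ has two conservation laws
all of whose nontrivial linear combinations are of order greater than~$N$.
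\end{theorem}

\begin{theorem}\label{T2}
For each $n\geqslant2$ there is a finite list of polynomials in
$t,x,u_0,\dots,u_n$, $F$, $F_{u_n}^{-1/n}$ and the partial derivatives of~$F$
such that the case of Theorem~\ref{T1} to which $\mathcal L$ belongs
is determined by which of these polynomials vanish identically.
\end{theorem}

The proof attaches to every equation a formal connection~$\Gamma$ whose symbol is a series of rational functions.
Conservation laws restrict the poles of this symbol up to a finite depth,
and the Ritt--Raudenbush basis theorem extends the restrictions to all depths.
Then either the poles of~$\Gamma$ supply infinitely many conservation laws, or $\Gamma$ can be integrated to a linearization.
The use of the basis theorem makes $N(n)$ and the list in Theorem~\ref{T2} non-explicit.

Several ingredients are borrowed.
Symbols and division by the polynomials~$G_q$ below come from the symbolic method~\cite{MN,SW},
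which we use with variable coefficients and without expanding around a constant solution.
The ratio of two linearized characteristics and the residues of its powers are standard tools of~\cite{MSS,SS}.
The idea that additional conservation laws restrict resonant interactions is due to Zakharov and Schulman~\cite{ZS}.

\section{Symbols associated with evolution equations}

Fix a point~$p$. Let $\K$ be the field of germs at~$p$ of meromorphic differential functions
and $\K_0=\ker D$ its subfield of functions of~$t$.
\emph{Moving}~$p$ means passing to an arbitrarily close point
at which finitely many given nonzero elements of~$\K$ are holomorphic and do not vanish.
We put $f=F_{u_n}$ and $e=f^{-1/n}$.
Primes denote Fr\'echet derivatives, $\dagger$ the formal adjoint and $\E$ the Euler operator.

A holomorphic germ $\gamma$ is the characteristic of a conservation law if and only if
$\gamma'=\gamma'^\dagger$ and $\nabla\gamma:=D_t\gamma+F'^\dagger\gamma=0$, see~\cite{Olver,PSe}.
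Applying $\nabla$ to a shortest linear relation shows that characteristics independent over~$\mathbb C$ are independent over~$\K_0$.
Elements of~$\K$ are dependent over~$\K_0$ exactly when their Wronskian vanishes.

Let $\mathcal S_q$ be the space of formal series $a=\sum_{d\leqslant\deg a}a_d$, called \emph{symbols},
where $a_d$ is a $\K$-linear combination of homogeneous elements of $\mathbb C(\xi_1,\dots,\xi_q)$ of degree~$d$.
A polynomial $\sum c_i\xi_1^{i_1}\cdots\xi_q^{i_q}$ represents the multilinear differential operator
$\sum c_i\,D^{i_1}X_1\cdots D^{i_q}X_q$, and we write $a(X_1,\dots,X_q)$ for all symbols.
Substitution is defined by
\[
a\bigl(b(X_1,\dots,X_r),X_{r+1},\dots\bigr)=\sum_{k\geqslant0}\frac1{k!}(\p_1^ka)(\xi_1+\dots+\xi_r,\xi_{r+1},\dots)\,D^kb,
\]
where $\p_1$ is the derivative in the first variable and $D$ acts on coefficients.
A symbol also represents the \emph{form} $\int X_0\,a(X_1,\dots,X_q)$, and then we put $\xi_0=-\xi_1-\dots-\xi_q$.
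Interchanging $X_0$ and~$X_1$ by integration by parts gives the transposed symbol
\[
a^{\rm t}=\sum_{k\geqslant0}\frac{(-1)^k}{k!}D^k(\p_1^ka)(\xi_0,\xi_2,\dots,\xi_q).
\]
The identities between these operations that hold for differential operators hold for all symbols.
Indeed, each homogeneous component of such an identity is a universal relation
between finitely many derivatives of components of the symbols.
The space $\mathcal S_1=\K((D^{-1}))$ is the skew field of pseudodifferential operators.
It contains the skew field~$\mathcal D$ of fractions of~$\K[D]$.

An irreducible homogeneous hypersurface~$\Sigma$ is a \emph{pole} of~$a$ if some $a_d$ is not regular along~$\Sigma$.
The greatest such~$d$ is the \emph{level} of the pole.

The Lie derivative of an operator along the flow of~$\mathcal L$ is
\[
\nabla a=D_ta+\sum_{i=1}^qa(X_1,\dots,F'X_i,\dots,X_q)-F'a.
\]
For a form the last term is replaced by $+F'^\dagger a$.
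The Lie derivative satisfies the Leibniz rule for substitutions and commutes with permutations of the arguments of a form.
On operators, and on forms if $n$ is odd, it multiplies the top component by $fG_q$, where
\[
G_q=\xi_1^n+\dots+\xi_q^n-(\xi_1+\dots+\xi_q)^n.
\]
So for $q\geqslant2$ it is a bijection raising the degree by~$n$,
and each pole of $\nabla^{-1}a$ is a pole of~$a$ or a component of $G_q=0$.
We can therefore define symmetric symbols $\Gamma\in\mathcal S_2$ and $\Lambda\in\mathcal S_3$, of degrees at most $n$ and~$2n$, by
\begin{gather}
\nabla\Gamma+F''=0,\label{DefG}\\
\nabla\Lambda+\Gamma(F''(X,Y),Z)+\Gamma(F''(X,Z),Y)+\Gamma(F''(Y,Z),X)+F'''=0.\label{DefL}
\end{gather}
Each of their components is a combination of finitely many rational functions depending only on~$n$.
The coefficients are fixed polynomials in $1/f$, the jet variables and the derivatives of~$F$.

For odd~$n$ we have $G_3=\xi_0^n+\dots+\xi_3^n$, and we call the three planes $\xi_i+\xi_j=0$ the \emph{trivial} components of $G_3=0$.

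\begin{lemma}\label{LemG}
Let $n$ be odd. A plane $\xi_i=c\,\xi_j$, $0\leqslant i\ne j\leqslant3$, is a component of $G_3=0$ only if $c=-1$.
If $G_2(a,b)=0$ and $ab\ne0$, then $\mathop{\rm Re}(a/b)<0$.
\end{lemma}

\begin{proof}
In the coordinates $\xi_j,\xi_k$ on the plane, the coefficient of $\xi_j\xi_k^{n-1}$ in~$G_3$ is $-n(1+c)$.
If $z\ne0$ and $\mathop{\rm Re}z\geqslant0$, then $|1+z|^n\geqslant(1+|z|^2)^{n/2}>1+|z|^n$.
\end{proof}

Let $\eta$ be the variable of the last argument~$Y$ of $a\in\mathcal S_{q+1}$,
and suppose that the degrees in~$\eta$ of all components of~$a$ are bounded from above.
Expansion at $\eta=\infty$ turns $a$ into a series $\sum_{j\leqslant j_0}\theta_jD^j$ with $\theta_j\in\mathcal S_q$, acting on~$Y$.
Such series are multiplied as pseudodifferential operators, the derivative of a coefficient~$\theta$ being $D\circ\theta$.
The \emph{order} of a series is its highest power of~$D$.

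Expansion is injective and respects substitutions.
The symbol~$a$ is polynomial in~$\eta$ if and only if its expansion has no negative powers of~$D$.
It is regular along a hypersurface in the first $q$ variables if all $\theta_j$ are.
For operators we have
\begin{equation}\label{Lead}
\nabla(\theta D^j)=-nfe^{-j}(D\circ e^j\theta)D^{j+n-1}+\text{lower-order terms}.
\end{equation}
For forms the leading term is $(-nfD\circ\theta+c_j\theta)D^{j+n-1}$ with $c_j\in\K$ if $n$ is odd,
and $2f\theta D^{j+n}$ if $n$ is even.
Thus for $q\geqslant1$ the map~$\nabla$ raises the order by exactly $n-1$, or by~$n$ in the last case.

The polynomial $G_{q+1}$ has degree $n-1$ in~$\eta$, and no other part of~$\nabla$ raises the degree in~$\eta$ by more.
Hence $\Gamma$ and~$\Lambda$ have expansions.
We write $\Gamma(X,Y)=\Gamma(X)Y$ and $\Lambda(Z,X,Y)=\Lambda(Z,X)Y$. From now on $\theta_j$ denotes the coefficients of
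\begin{equation}\label{Theta}
\Gamma(X)=\sum_{j\leqslant1}\theta_j(X)D^j,\qquad \theta_j\in\mathcal S_1,\qquad \theta_1=-e^{-1}D^{-1}\circ e'.
\end{equation}
The value of~$\theta_1$ follows from~\eqref{DefG} and~\eqref{Lead}.

The \emph{tail} of $\theta\in\mathcal S_1$ is its class in the left $\K[D]$-module $\mathcal S_1/\K[D]$,
and $\equiv$ denotes equality of tails. Tails of series such as $\Gamma(X)$ are taken coefficientwise.
For $\varphi,g\in\K$ and $P\in\K[D]$ we have
\[
D\circ\varphi D^{-1}g\equiv(D\varphi)D^{-1}g,\qquad D^{-1}gP\equiv D^{-1}P^\dagger(g),\qquad
D_t(D^{-1}g)+D^{-1}gF'\equiv D^{-1}\nabla g.
\]
We call $\theta$ \emph{weakly nonlocal} if $\theta\equiv\sum_k\varphi_kD^{-1}g_k$, the sum being finite.
By the Wronskian criterion, the tail determines the tensor $\sum_k\varphi_k\otimes g_k\in\K\otimes_{\K_0}\K$.
Let $V(\theta)$ be the smallest $\K_0$-space such that this tensor lies in $\K\otimes V(\theta)$.

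For $A\in\mathcal S_1$, let $\p_XA$ be the series obtained by replacing each coefficient~$c$ by $c'X$.
For a weakly nonlocal~$\theta$ we regard $(\p_Z\theta)X$ as an element of~$\mathcal S_2$,
using the rule $\p_Z(D^{-1}g)X=D^{-1}(Xg'Z)$.
Its expansion in the variable of~$X$ is the coefficientwise variation, so the usual differentiation rules apply.
For an operator $A\in\mathcal S_1$ and a form $S\in\mathcal S_1$ we put
\[
\delta A=\p_XA+[\Gamma(X),A],\qquad \delta S=\p_XS-S\Gamma(X)-\Gamma(X)^\dagger S,
\]
where $\Gamma(X)^\dagger=\sum_j(-D)^j\theta_j(X)$.

\begin{lemma}\label{LemFlat}
We have $\ord\delta A\leqslant\ord\nabla A-n+1$ and $\ord\delta S\leqslant\ord\nabla S-n+2$.
If all $\theta_j$ are weakly nonlocal, then
\begin{equation}\label{Flat}
\Lambda(Z,X)=\p_Z\Gamma(X)+\Gamma(Z)\Gamma(X).
\end{equation}
\end{lemma}

\begin{proof}
Equation~\eqref{DefG} reads $\nabla\Gamma(X)=-\p_XF'$. We also have
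\[
\p_X\nabla A=\nabla\p_XA+[A,\p_XF'],\qquad \p_X\nabla S=\nabla\p_XS+S\,\p_XF'+(\p_XF')^\dagger S.
\]
Therefore $\nabla\delta=\delta\nabla$. The map~$\delta$ does not raise the order of an operator,
and it raises the order of a form by at most one. This gives the inequalities.

Applying $\p_Z$ to~\eqref{DefG} yields
$\nabla\p_Z\Gamma(X)=-\Gamma(F''(Z,X))-[\Gamma(X),\p_ZF']-\p_Z\p_XF'$.
Adding $\nabla(\Gamma(Z)\Gamma(X))=-(\p_ZF')\Gamma(X)-\Gamma(Z)\p_XF'$,
we see that the right-hand side of~\eqref{Flat} satisfies~\eqref{DefL}.
It remains to use the injectivity of~$\nabla$ on series.
\end{proof}

We call $\theta_j$ \emph{conservative} if it is weakly nonlocal and $V(\theta_j)$ lies in a $\nabla$-invariant $\K_0$-space
of dimension at most $2-j$ all of whose elements satisfy $g'=g'^\dagger$.
We shall prove that case~2 of Theorem~\ref{T1} occurs precisely when one of the following two conditions holds.

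\begin{itemize}
\item[(A)] The symbol $\Gamma$ has no pole except possibly $\xi_1+\xi_2=0$.
\item[(B)] The order $n$ is odd, and
\begin{itemize}
\item[(B1)] all $\theta_j$ are conservative;
\item[(B2)] if $a+b+c=0$, $abc\ne0$ and $(a,b)$ lies on a pole of~$\Gamma$, then so does $(a,c)$ or $(b,c)$;
\item[(B3)] no nontrivial component of $G_3=0$ is a pole of~$\Lambda$;
\item[(B4)] there is a nonzero $S\in\mathcal S_1$ with $\ord(SF'+F'^\dagger S)\leqslant\ord S$.
\end{itemize}
\end{itemize}

\section{Auxiliary statements on finiteness}

Let $z_0\in U$ be the projection of~$p$.
By a \emph{differential polynomial} we mean a polynomial in $t,x,u_0,\dots,u_n$, $F$, $e$ and the partial derivatives of $F$ and~$e$.
A property of germs of $n$th order equations is called \emph{closed} if

(i) it is equivalent to the vanishing at~$z_0$ of a fixed set of differential polynomials, and

(ii) whenever it holds at~$z_0$, it holds at all nearby points.

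\noindent
The polynomials then vanish identically, so a closed property holds everywhere on~$U$ or nowhere.

We use the Ritt--Raudenbush basis theorem~\cite[Chapter~III]{Kol}.
It states that in a finitely generated differential $\mathbb C$-algebra with finitely many commuting derivations
every radical differential ideal is the radical of a finitely generated differential ideal.
Equivalently, ascending chains of radical differential ideals stabilize.

\begin{lemma}\label{LemNoeth}
For any sequence $P_1,P_2,\dots$ of closed properties there is an $r$ such that $P_1,\dots,P_r$ imply all the others.
Their conjunction is equivalent to the identical vanishing of finitely many differential polynomials.
\end{lemma}

\begin{proof}
Let $J_r$ be the set of differential polynomials vanishing identically for every germ that has the properties $P_1,\dots,P_r$.
These sets form an ascending chain of radical differential ideals, which stabilizes at some~$J_r$.
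By~(ii), the polynomials defining~$P_s$ belong to $J_s\subset J_r$ for every~$s$.
A finite basis of~$J_r$ gives the last claim.
\end{proof}

\begin{lemma}\label{LemClosed}
The following properties are closed:

a) a given component of $\Gamma$ or~$\Lambda$ is regular along a given hypersurface;

b) $\theta_1,\theta_0,\dots,\theta_{-r}$ are conservative, where $r$ is given;

c) condition {\rm(B4)}, for odd~$n$.
\end{lemma}

\begin{proof}
Property a) is a system of linear conditions on the coefficients of the component, so it is closed.
Properties b) and c) assert identities between finitely many germs and the coefficients of~$\Gamma$ or~$F'$.
Such identities persist near~$p$, so it suffices to check~(i).

Let $\mathcal B\subset\K$ be the ring of polynomials in $u_{n+1},u_{n+2},\dots$ whose coefficients are holomorphic germs at~$z_0$.
Let $\bar u(x)$ be the polynomial of degree at most~$n$ whose $n$-jet at~$x_0$ is given by~$z_0$, and put $v=u-\bar u$.
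The homotopy operator
\[
Ig=\int_{x_0}^xg[\bar u]\,dx+\int_0^1\sum_{i>l\geqslant0}v_l\,\bigl((-D)^{i-l-1}g_{u_i}\bigr)[\bar u+sv]\,ds
\]
maps $\mathcal B$ to itself, is linear over functions of~$t$, and satisfies $DIg=g$ whenever $\E g=0$.

Call an element of~$\mathcal B$ \emph{universal} if it is obtained from the coordinates, $F$ and~$e$
by a fixed finite sequence of the following operations: ring operations, partial differentiations, applications of~$I$,
and restriction of all variables except~$t$ to the point $(z_0,0,0,\dots)$.
The Taylor coefficients of a universal element at this point are values at~$z_0$ of differential polynomials.
Hence the vanishing of any set of universal elements is a condition of type~(i).

b) By~\eqref{Lead}, the coefficient of $D^{j+n-1}$ in~\eqref{DefG} is an equation $D\circ e^j\theta_j=\Theta_j$.
Here $\Theta_j$ is built from differential operators and the $\theta_i$ with $i>j$
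by left multiplication by differential operators and by the map $\theta\mapsto D_t\theta+\theta F'$.
All coefficients are universal.

We construct by descending induction tensors~$T_j$ with universal factors
that represent the tail of~$\theta_j$ whenever $\theta_1,\dots,\theta_j$ are weakly nonlocal.
Under this assumption the induction hypothesis gives $\Theta_j=P+\sum_k\varphi_kD^{-1}g_k$
with universal $\varphi_k$, $g_k$ and a differential operator $P$ with universal coefficients.
Since $\theta_j$ is weakly nonlocal, $\sum_k\varphi_k\otimes g_k$ lies in $(D\K)\otimes\K$.
Thus $\sum_k\E\varphi_k\otimes g_k=0$, and hence $\sum_k(DI\varphi_k-\varphi_k)\otimes g_k=0$.
The identity $D^{-1}(D\psi)D^{-1}g=\psi D^{-1}g-D^{-1}\psi g$ shows that we can take
\[
T_j=e^{-j}\otimes\Bigl(P^\dagger(1)-\sum_kg_kI\varphi_k\Bigr)+\sum_ke^{-j}I\varphi_k\otimes g_k.
\]

Expand the left factors of~$T_j$ in Taylor series in all variables except~$t$.
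The coefficients of the resulting expansion of~$T_j$ are universal elements~$g^\beta$, indexed by monomials,
and they span the smallest $\K_0$-space $V_j$ with $T_j\in\K\otimes V_j$.
Property b) is thus equivalent to the following conditions for $-r\leqslant j\leqslant1$:
the tail of~$\theta_j$ is given by~$T_j$, all $(g^\beta)'$ are self-adjoint,
and any $3-j$ of the functions $\nabla^ig^\beta$, $i\geqslant0$, have zero Wronskian.
These conditions state that certain universal elements vanish.

c) Let $R=F'^{\,1/n}$. Condition (B4) is preserved when $S$ is multiplied on the right
by a nonzero Laurent series in~$R^{-1}$ over~$\K_0$.
So we can take $S=s(1+\sum_{i\geqslant1}s_iR^{-i})$. Then (B4) becomes the system
\begin{equation}\label{SystB4}
\frac{Ds}{s}=\frac{2F_{u_{n-1}}-nDf}{nf},\qquad Ds_i=r_i,\quad 1\leqslant i\leqslant n-2,
\end{equation}
where $r_i$ is a polynomial with universal coefficients in the total $x$-derivatives of $s_1,\dots,s_{i-1}$.
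By the same freedom of right multiplication, solvability does not depend on the choice of primitives,
and we may take $s_i=Ir_i$.
Then (B4) means that $\E$ annihilates the right-hand sides of~\eqref{SystB4}, which are universal.
\end{proof}

\begin{corollary}\label{CorFin}
There are numbers $d_0$ and~$r_0$, depending only on~$n$, with the following properties.
Every pole of~$\Gamma$, and every pole of~$\Lambda$ that is a component of $G_3=0$, has level at least~$-d_0$.
If $\theta_1,\dots,\theta_{-r_0}$ are conservative, then {\rm(B1)} holds.
Conditions {\rm(A)} and {\rm(B)} do not depend on~$p$,
and each of them is decided by the identical vanishing or nonvanishing of finitely many differential polynomials.
\end{corollary}

\begin{proof}
Only finitely many hypersurfaces are involved, namely the components of $G_2=0$ and of $G_3=0$.
Apply Lemma~\ref{LemNoeth} to each of them and to the properties b) and c) of Lemma~\ref{LemClosed}.
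\end{proof}

\section{Restrictions imposed by conservation laws}

Let $\rho$ be a conserved density with characteristic~$\gamma$ of order~$m$.
The $q$th variation~$H_q$ of $\int\rho$ is a symmetric $q$-linear form with polynomial symbol,
where $H_1=\int\gamma X$ and $H_2=\int X\gamma'Y$.
Varying the conservation law $q$ times gives
\begin{equation}\label{Var}
\nabla H_q+\sum_{J\subset\{1,\dots,q\},\ |J|\geqslant2}H_{q+1-|J|}\bigl(F^{(|J|)}(X_J),X_{J^{\rm c}}\bigr)=0.
\end{equation}
The term containing $H_1$ has degree at most~$qn$, whatever $m$ is. In particular,
\begin{equation}\label{Approx}
\ord\nabla\gamma'\leqslant2n.
\end{equation}
For even~$n$ this gives $m\leqslant n$. The order~$m$ is always even since $\gamma'$ is self-adjoint.

We shall also use the transposed symbol $\Pi=\Gamma^{\rm t}$, for which $\int Z\,\Gamma(X,Y)=\int X\,\Pi(Z,Y)$.
Transposing~\eqref{DefG} shows that $\Pi$ is the unique solution of
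\begin{equation}\label{Pi}
D_t\Pi-\Pi(F'^\dagger Z,Y)+\Pi(Z,F'Y)+F'^\dagger\Pi+(F'')^{\rm t}(Z,Y)=0.
\end{equation}

\begin{lemma}\label{LemBounded}
If $\mathcal L$ has more than $n(K+2)^2$ independent conservation laws of order at most~$K$, then {\rm(A)} holds.
\end{lemma}

\begin{proof}
Write $\gamma'=\sum_{i=0}^Ks_iD^i$ and consider the column $\mathbf v=(\gamma,s_0,\dots,s_K)$.
The equation $\nabla\gamma=0$ and equation~\eqref{Var} for $q=2$ form a linear system
$D_t\mathbf v=\mathbf P\mathbf v$, $\mathbf Q\mathbf v=0$.
Its second part consists of the coefficients of~$D^i$ with $i>K$,
and the entries of $\mathbf P$ and~$\mathbf Q$ are differential operators of order at most~$n$.
If a row~$\mathbf q$ annihilates all solutions, then so does $\dot{\mathbf q}=D_t\mathbf q+\mathbf q\mathbf P$.

Let $M\subset\mathcal D^{K+2}$ be the left $\mathcal D$-space spanned by the rows of~$\mathbf Q$ and their iterated dot derivatives.
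The spans grow strictly until they stabilize, so $K+1$ iterations suffice.
Suppose that $M=\mathcal D^{K+2}$.
Then $\mathbf v$ satisfies $K+2$ ordinary differential equations, independent over~$\mathcal D$, of order at most $n(K+2)$.
Counting operators of bounded order shows that the $\K[D]$-module they define has dimension at most $n(K+2)^2$ over~$\K$.
The dimension of the solution space over~$\K_0$ is no greater, which contradicts the hypothesis.

Hence the right $\mathcal D$-space $M^\perp$ of columns annihilated by~$M$ is nonzero.
It is invariant under $\mathbf c\mapsto D_t\mathbf c-\mathbf P\mathbf c$.
To a column $\mathbf c=(c,\pi_0,\dots,\pi_K)$ we assign the series $\pi=\sum_i\pi_i(Z)D^i$.
On columns of~$M^\perp$ with $c=0$ the above map acts as $\pi\mapsto D_t\pi+\pi F'+F'^\dagger\pi$.
It strictly raises the order and yet keeps it at most~$K$, so there are no nonzero columns of this kind.

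Thus $M^\perp$ is spanned by one column with $c=1$.
Comparing the first entries gives $D_t\mathbf c-\mathbf P\mathbf c=\mathbf cF'^\dagger$.
Together with $\mathbf Q\mathbf c=0$, this is equation~\eqref{Pi} for~$\pi$.
So $\Pi=\pi$, and the only possible pole of~$\Pi$ is the zero set of the variable of~$Z$. Transposing gives~(A).
\end{proof}

The next proof uses the following form of the theorem of Brownawell and Masser~\cite{BM}.
Let $\phi_1,\dots,\phi_k$ be nonzero rational functions on a smooth projective curve of genus~$g$
whose zeros and poles lie in a finite set~$T$.
If their sum vanishes and no nonempty proper subsum does, then $\deg(\phi_i/\phi_j)\leqslant\frac12(k-1)(k-2)(|T|+2g)$.

\begin{lemma}\label{LemRes}
If $\mathcal L$ has a conservation law whose order~$m$ exceeds a constant depending only on~$n$,
then $n$ is odd and {\rm(B2)}, {\rm(B3)} and {\rm(B4)} hold.
\end{lemma}

\begin{proof}
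Let $m>3n+d_0$. Then $n$ is odd, and (B4) follows from~\eqref{Approx} with $S=\gamma'$. Put
\[
\tilde H_3=\sum H_2(\Gamma(X_i,X_j),X_k),\qquad
\tilde H_4=\sum H_2(\Lambda(X_i,X_j,X_k),X_l)+\sum H_2(\Gamma(X_i,X_j),\Gamma(X_k,X_l)),
\]
where the sums have three, four and three terms, one for each partition of the arguments.
By \eqref{DefG}, \eqref{Var} and~\eqref{Approx}, $\nabla(H_3-\tilde H_3)$ has degree at most~$3n$.
So $\deg(H_3-\tilde H_3)\leqslant2n$. Similarly, \eqref{DefG} and~\eqref{DefL} give
\[
\nabla\tilde H_4=-\sum\tilde H_3(F''(X_i,X_j),X_k,X_l)-\sum H_2(F'''(X_i,X_j,X_k),X_l)
\]
up to terms of degree at most~$4n$.
Comparison with~\eqref{Var} yields $\deg(H_4-\tilde H_4)\leqslant3n$.
As $H_3$ and~$H_4$ are polynomials, all poles of $\tilde H_3$ and~$\tilde H_4$ have level at most~$3n$.

If (B2) fails, exactly one term of~$\tilde H_3$ has a pole along the line spanned by $(a,b,c)$.
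By Corollary~\ref{CorFin} its level is at least $m-d_0>3n$, a contradiction.

Suppose that a nontrivial component $\Sigma$ of $G_3=0$ is a pole of~$\Lambda$.
By Lemma~\ref{LemG}, no ratio $\xi_i/\xi_j$ is constant on~$\Sigma$.
Therefore the terms $H_2(\Gamma,\Gamma)$ are regular along~$\Sigma$.
Let $\Lambda^i$ be $\Lambda$ evaluated at the three variables other than~$\xi_i$,
and let $d$ be the greatest level of~$\Sigma$ as a pole of $\Lambda^0,\dots,\Lambda^3$. Then $-d_0\leqslant d\leqslant2n$.
The component of~$\tilde H_4$ of degree $m+d$ is regular along~$\Sigma$,
and modulo regular terms it is a nonzero multiple of $\sum_i\xi_i^m\Lambda^i_d$.

Take the leading polar coefficient of this sum along~$\Sigma$ and evaluate the elements of~$\K$ at a suitable point.
We obtain a relation
\[
\xi_0^mR_0+\xi_1^mR_1+\xi_2^mR_2+\xi_3^mR_3=0\quad\text{on }\Sigma,
\]
where the $R_i$ are homogeneous rational functions, not all zero on~$\Sigma$.
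The degrees of their numerators and denominators are bounded in terms of~$n$.
Divide by $\xi_0$ raised to the common degree of the terms.
Then apply the Brownawell--Masser theorem to a minimal vanishing subsum of nonzero terms,
on the normalization of the projective curve~$\Sigma$.
The number of zeros and poles is bounded in terms of~$n$,
while the degree of $(\xi_i/\xi_j)^mR_i/R_j$ is at least $m$ minus such a bound.
Hence $m$ is bounded in terms of~$n$.
\end{proof}

\begin{lemma}\label{LemTwo}
Let $n$ be odd. If $\mathcal L$ has two conservation laws
all of whose nontrivial linear combinations have order greater than $3n+r_0$, where $r_0\geqslant0$, then {\rm(B1)} holds.
\end{lemma}

\begin{proof}
Let $S_1$ and~$S_2$ be the Fr\'echet derivatives of the characteristics, of orders $m$ and $m+\mu$ with $\mu\geqslant0$.
Passing to a linear combination, we can assume that either $\mu>0$,
or $\mu=0$ and the ratio~$c$ of the leading coefficients is nonconstant.
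By~\eqref{Approx} and Lemma~\ref{LemFlat}, the operator $R=S_1^{-1}S_2$ satisfies
\[
\ord\nabla R\leqslant\mu+2n-m,\qquad\ord\delta R\leqslant\mu+n+1-m.
\]

If $\mu>0$, put $R_1=R$.
If $\mu=0$, the coefficient of $D^{n-1}$ in~$\nabla R$ gives $Dc=0$, so $c_t\ne0$, and we put $R_1=R-c$.
Then $\nabla R_1=-c_t+\cdots$ has order zero, and hence $1-n\leqslant\ord R_1<0$.
In both cases $\nu=\ord R_1$ is nonzero and $\delta R_1=\delta R$.
After moving~$p$, the first-order operator $L=R_1^{1/\nu}$ is defined.
Since $\delta$ is a derivation, $\ord\delta L\leqslant2n+1-m$.

Write $\Gamma(X)=\sum_{j\leqslant1}\phi_j(X)L^j$. Let $\tau$ be the tail of~$\Gamma(X)$ and $\tau_j$ the tail of~$\phi_j$.
The series $\p_XL$ has zero tail, so $\ord[L,\tau]\leqslant2n+1-m$.
The coefficient of $D^j$ in $[L,\tau_j]L^j$ is a nonzero multiple of $D\circ\tau_j$, and $[L,\tau_j]=0$ if $D\circ\tau_j=0$.
Descending induction gives $D\circ\tau_j=0$, that is,
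\[
\phi_j\equiv D^{-1}g_j,\quad g_j\in\K,\qquad\text{for }j>2n+1-m.
\]

We claim that these $g_j$ have self-adjoint Fr\'echet derivatives.
The residue of a commutator is a total derivative~\cite{Adler}.
In particular, $\res[L,\phi L^k]=D\circ B_k\phi$ for certain $B_k\in\K[D]$, and $B_{-1}=1$.
Taking $\phi=1$ shows that $c_k=B_k(1)$ lies in~$\K_0$.
For $j>2n+1-m$ the series $(\delta L)L^{-j-1}$ has no residue, so
\[
\int\res\bigl((\p_XL)L^{-j-1}\bigr)=\int\sum_{i\geqslant j}\res[L,\phi_iL^{i-j-1}]
=\int\Bigl(g_j+\sum_{i>j}c_{i-j-1}g_i\Bigr)X.
\]
By the cyclic property of $\int\res$, the variation of the left-hand side in a direction~$Z$ is symmetric in $X$ and~$Z$.
The claim follows by descending induction.

Finally, \eqref{DefG} implies $\nabla\tau=0$. Hence
\begin{equation}\label{TailEq}
\sum_{j>2n+1-m}\bigl((D^{-1}\nabla g_j)L^j+\tau_j\nabla(L^j)\bigr)\quad\text{has order at most }3n-m.
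\end{equation}
If $\mu>0$, then $\ord\nabla(L^j)\leqslant j+2n-m$, and \eqref{TailEq} gives $\nabla g_j=0$ for $j>3n-m$.
As $V(\theta_j)$ lies in the span of $g_j,\dots,g_1$, these $\theta_j$ are conservative.

If $\mu=0$, then $\nabla(L^j)=-(j/\nu)c_tL^{j-\nu}+\cdots$ with $\nu<0$.
Suppose that $\tau$ has order $j>3n-m$. The term of order $j-\nu$ in~\eqref{TailEq} forces $j=0$.
But then the tail $-S_1\tau-\tau^\dagger S_1$ of~$\delta S_1$ has order exactly~$m$,
whereas $\ord\delta S_1\leqslant n+2$ by Lemma~\ref{LemFlat}.
So in this case the $\theta_j$ with $j>3n-m$ have zero tails.

In both cases $\theta_1,\dots,\theta_{-r_0}$ are conservative, and Corollary~\ref{CorFin} gives~(B1).
\end{proof}

\section{Reduction to linear equations}

We now show that each of the conditions (A) and (B) yields infinitely many conservation laws.
Under either condition all $\theta_j$ are weakly nonlocal, and we put $V=\sum_jV(\theta_j)$.
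Condition (A) implies $V=0$.

If $V$ is finite-dimensional with a basis $g_1,\dots,g_r$, then
\begin{equation}\label{FinTail}
\Gamma(X)=\Gamma^0(X)+\sum_{k=1}^rD^{-1}(g_kX)\,Q_k,
\end{equation}
where the coefficients of $\Gamma^0(X)$ are differential operators in~$X$ and $Q_k\in\mathcal S_1$.
By the minimality of~$V$, the $Q_k$ are independent over~$\K_0$.
Since the tail of $\nabla\Gamma(X)$ vanishes, we have
$\sum_k(Q_k\otimes\nabla g_k+\nabla Q_k\otimes g_k)=0$. Hence $V$ is $\nabla$-invariant.

\begin{lemma}\label{LemPoles}
If {\rm(B)} holds and $V$ is finite-dimensional, then all poles of~$\Gamma$ lie in $\xi_1\xi_2(\xi_1+\xi_2)=0$.
\end{lemma}

\begin{proof}
Suppose not. By (B2) and the symmetry of~$\Gamma$, there are $a,b$ with $ab(a+b)\ne0$
such that both $(a,b)$ and $(a+b,-a)$ lie on poles of~$\Gamma$.
Let $\xi,\eta,\zeta$ be the variables of $X,Y,Z$. The point $P=(a,b,-a)$ lies on the three planes defined by
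\[
q_1=b\xi-a\eta,\qquad q_2=a(\xi+\eta)+(a+b)\zeta,\qquad \ell=\xi+\zeta.
\]

We first find the poles of~$\Lambda$ through~$P$ from~\eqref{DefL}.
The term $\Gamma(F''(X,Y),Z)$ can contribute only~$q_2$, and $\Gamma(F''(X,Z),Y)$ only~$\ell$.
The term $\Gamma(F''(Y,Z),X)$ is regular at~$P$, because $G_2(b-a,a)=-G_2(b,-a)\ne0$ by Lemma~\ref{LemG}.
The same lemma gives $a\ne b$, so $\ell$ is the only trivial component of $G_3=0$ through~$P$.
The other components are excluded by~(B3).

Next we remove the pole~$\ell$. The symbol
\[
E=\sum_kD^{-1}(Xg_k'Z)\,Q_kY
\]
has poles only at $\ell=0$ and $\eta=0$.
By \eqref{Flat} and~\eqref{FinTail}, the coefficients of the expansion of $\Lambda-E$ have poles only at $\xi=0$ and $\zeta=0$.
So $\Lambda-E$ is regular along~$\ell$, and its only possible pole through~$P$ is~$q_2$.

Now put $\Omega=\Gamma(\Gamma(X,Y),Z)$, whose poles through~$P$ are among $q_1$ and~$q_2$. We have
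\[
\nabla(\Lambda-\Omega)=F''(\Gamma(X,Y),Z)-\Gamma(F''(X,Z),Y)-\Gamma(F''(Y,Z),X)-F'''.
\]
The polar planes of the first three terms contain the vectors $(0,0,1)$, $(1,0,-1)$ and $(0,1,-1)$, respectively,
and the plane $q_2=0$ contains none of them.
On this plane $\xi_0=(b/a)\zeta$, so by Lemma~\ref{LemG} it is not a component of $G_3=0$.
Thus $\Lambda-\Omega$ is regular along~$q_2$, and the only possible pole of $\Omega-(\Lambda-E)$ through~$P$ is~$q_1$.
Consequently, every component of~$\Omega$ belongs to
\[
\mathcal O[1/q_1]+\mathcal O[1/q_2],
\]
where $\mathcal O$ is the local ring of $\K[\xi,\eta,\zeta]$ at~$P$.

Let $d_1$ and~$d_2$ be the levels of the poles of~$\Gamma$ through $(a,b)$ and $(a+b,-a)$.
In the component of~$\Omega$ of degree $d_1+d_2$, every term has a factor regular at~$P$, except for
\[
\Gamma_{d_2}(\xi+\eta,\zeta)\,\Gamma_{d_1}(\xi,\eta)=\varepsilon\,q_1^{-k_1}q_2^{-k_2},
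\]
where $k_1,k_2\geqslant1$ and $\varepsilon$ is a unit of~$\mathcal O$.
So this term also lies in the above sum.
Then $q_1^{k-k_1}q_2^{k-k_2}\in(q_1^k,q_2^k)$ for large~$k$.
This is impossible, since $q_1$ and~$q_2$ are part of a system of local coordinates at~$P$.
\end{proof}

For a nonzero $W\in\mathcal S_1$ we consider the gauge transforms
\[
\Gamma_W(X)=W\Gamma(X)W^{-1}-(\p_XW)W^{-1},\qquad F_W=WF'W^{-1}+(D_tW)W^{-1}.
\]
Equation~\eqref{DefG} and the symmetry of~\eqref{Flat} are zero-curvature conditions, and they take the form
\begin{gather}
D_t\Gamma_W(X)+\Gamma_W(F'X)+[\Gamma_W(X),F_W]+\p_XF_W=0,\label{ZC1}\\
\p_Z\Gamma_W(X)+\Gamma_W(Z)\Gamma_W(X)\quad\text{is symmetric in $X$ and $Z$}.\label{ZC2}
\end{gather}

\begin{lemma}\label{LemGauge}
Suppose that {\rm(A)} holds, or that {\rm(B)} holds and $V$ is finite-dimensional.
Let $C$ be the monic differential operator of order $\dim V$ with $C^\dagger V=0$.
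Then there is a nonzero $B\in\K[D]$ such that, for $W=BC^{-1}$, the operator $F_W$ is differential and
\[
\Gamma_W(X)=\alpha_1(X)D+\alpha_0(X),\qquad\alpha_1=\theta_1.
\]
\end{lemma}

\begin{proof}
For $g\in V$ the operator $D^{-1}gC$ is differential.
By~\eqref{FinTail}, $\xi_1=0$ is therefore not a pole of $\Gamma(CX,CY)$, and by symmetry neither is $\xi_2=0$.
By (A) or Lemma~\ref{LemPoles}, the only possible pole of this symbol is $\xi_1+\xi_2=0$.

We claim that $B_1\Gamma(CX,CY)$ is polynomial for some nonzero $B_1\in\K[D]$.
If $n$ is even, then $\xi_1+\xi_2$ does not divide~$G_2$, and we take $B_1=1$.
If $n$ is odd, equation~\eqref{Pi} shows, as for~$\Gamma$, that $\Pi$ has an expansion $\sum_j\pi_j(Z)D^j$.
It also expresses each $(-nfD+c_j)\circ\pi_j$ through differential operators, the preceding $\pi_i$ and their $t$-derivatives.
By induction all $\pi_j$ lie in~$\mathcal D$.
The transpose $C^\dagger\Pi(Z,CY)$ of $\Gamma(CX,CY)$ is polynomial in~$\eta$,
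so its expansion is a finite sum with coefficients in~$\mathcal D$.
A common right denominator $B_1^\dagger$ of these coefficients proves the claim.

Put $\Phi(X)=\Gamma_{C^{-1}}(X)=C^{-1}(\Gamma(X)C+\p_XC)$.
The symbol $\Phi(X)Y$ has poles only at $\xi=0$ and $\xi+\eta=0$, where $\xi$ is the variable of~$X$.
The differential operators~$B$ for which $B\Phi(X)$ has no negative powers of~$D$ form a left ideal.
It contains $B_1C$, and we choose $B$ to be its generator.

Let $\beta(X)=B\Phi(X)$ and $\kappa(X)=\beta(X)-\p_XB$. Multiplying~\eqref{ZC2} for~$\Phi$ by~$B$,
we find that $\p_Z\beta(X)+\kappa(Z)\Phi(X)$ is symmetric in $X$ and~$Z$.
Hence the symbol
\[
\kappa(Z)\Phi(X)Y-\kappa(X)\Phi(Z)Y
\]
is polynomial in~$\eta$.
The only possible pole involving~$\eta$ is $\xi+\eta=0$ for the first term and $\zeta+\eta=0$ for the second.
So each term is polynomial in~$\eta$.
Write $\kappa(Z)=\sum_i(D^iZ)\kappa_i$ with $\kappa_i\in\K[D]$, where $i$ may be negative.
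Splitting with respect to~$\zeta$ shows that every~$\kappa_i$ lies in the ideal $\K[D]B$.
Therefore $\Gamma_W(X)=\kappa(X)B^{-1}$ has no negative powers of~$D$.
Like $\Gamma(X)$, it has order at most one, and its coefficient of~$D$ is~$\theta_1$.

For $g\in V$ we have $(C^\dagger F'^\dagger-D_tC^\dagger)g=C^\dagger\nabla g=0$.
So this operator is divisible by $C^\dagger$ on the right, which means that $A_0=F_{C^{-1}}$ is differential.
By~\eqref{ZC1} for~$\Phi$,
\[
(D_tB+BA_0)\Phi(X)=D_t\beta(X)+\beta(F'X)+\beta(X)A_0+B\,\p_XA_0,
\]
and the right-hand side has no negative powers of~$D$.
Thus $D_tB+BA_0\in\K[D]B$, and $F_W=(D_tB+BA_0)B^{-1}$ is differential.
\end{proof}

\begin{lemma}\label{LemInt}
Under the assumptions of Lemma~\ref{LemGauge}, the following holds after moving~$p$.
If $V=0$, then $\mathcal L$ is linearizable by a differential substitution near~$p$.
If $V\ne0$, then $\mathcal L$ has conservation laws of arbitrarily high order at~$p$.
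\end{lemma}

\begin{proof}
\emph{The variable~$y$.}
Put $g=\E e$, so that $\alpha_1\equiv-e^{-1}D^{-1}g$ by~\eqref{Theta}.
If $V=0$, then $g=0$, and $e=Dy$ for a differential function~$y$.

Let $V\ne0$, so that (B) holds. Take $S$ from (B4), with leading coefficient~$s$.
We have $\ord\nabla S\leqslant\ord S$, and hence $\ord\delta S<\ord S$ by Lemma~\ref{LemFlat}.
Also $\Gamma(X)=W^{-1}\Gamma_W(X)W+W^{-1}\p_XW$.
Modulo the $\K[D]$-submodule $\K D^{-1}g$ of tails, the coefficient of $D^{\ord S}$ in~$\delta S$ is therefore $-2s\alpha_0$.
So the tail of~$\alpha_0$ lies in this submodule, and $V=\K_0g$ with $g\ne0$.
As $V$ is $\nabla$-invariant, after moving~$p$ we can multiply~$e$ by a function of~$t$ so that $\nabla g=0$.
This does not change the expression for~$\alpha_1$.
Now $e$ is a conserved density, and we add its potential~$y$, $Dy=e$, to the coordinates of the jet space.

In both cases $\sigma=D_ty$ is a differential function.
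We put $D_y=e^{-1}D$, $\tilde D_t=D_t-\sigma D_y$ and $y'=D^{-1}\circ e'$.
The operators $W$, $\alpha_0$ and $\alpha_1=-e^{-1}y'$ lie in $\K[D]+\K y'$.
For~$W$ this follows from $C=1$ or $C^{-1}=g^{-1}D^{-1}g$.

\emph{The variable~$w$.}
Identify $\K[D]+\K y'$ with the contact one-forms whose coefficients lie in~$\K$.
Here $D^i$ corresponds to the vertical differential $d_{\rm v}u_i$, and $y'$ to $d_{\rm v}y$.
The Lie derivatives along $D$ and~$D_t$ become $\theta\mapsto D\circ\theta$ and $\theta\mapsto D_t\theta+\theta F'$,
and $d_{\rm v}$ becomes the skew-symmetrized variation.
Let $\sim$ denote equality modulo $dt$ and~$dy$. Then $dx\sim\alpha_1$.
So for a contact form~$\theta$ and a differential function~$\phi$ we have
\[
d\theta\sim d_{\rm v}\theta+\alpha_1\wedge D\theta,\qquad d\phi\sim\tilde\delta\phi:=\phi'-(D_y\phi)y'.
\]
A contact form is determined by its class modulo $dt$ and~$dy$.
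By the Poincar\'e lemma, after moving~$p$, a contact form with $d\theta\sim0$ equals $\tilde\delta\phi$ for a differential function~$\phi$.
When $y$ is a potential, $\phi$ can be chosen independent of~$y$ because the coefficients of~$\theta$ do not involve it.

The coefficient of~$D^0$ in~\eqref{ZC2} gives $d\alpha_0\sim0$. Thus $\alpha_0=\tilde\delta\phi$,
and replacing $W$ by $\exp(\phi)W$ makes $\alpha_0=0$.
Then $(\p_XW)Y+\alpha_1(X)DWY=W\Gamma(X,Y)$ is symmetric in $X$ and~$Y$, that is, $dW\sim0$.
Hence $W=\tilde\delta w$ for a differential function~$w$, and $dt\wedge dy\wedge dw\ne0$ since $W\ne0$.

\emph{The linear equation.}
Write $A=F_W-\sigma D_y=\sum_{i=0}^na_iD_y^i$, where $a_n=fe^n\ne0$.
We now have $\Gamma_W(X)=-y'(X)D_y$.
The derivation $\p_X+[\Gamma_W(X),\,\cdot\,]$ acts on functions as~$\tilde\delta$ and annihilates~$D_y$. Moreover,
\[
D_t\Gamma_W(X)+\Gamma_W(F'X)=-(\tilde\delta\sigma)(X)D_y.
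\]
Therefore \eqref{ZC1} says that $\tilde\delta a_i=0$ for all~$i$.

The Lie derivatives along $D_y$ and~$\tilde D_t$ preserve $dt$, $dy$ and the contact forms, so they commute with~$\tilde\delta$.
The identity $D_tW+WF'=F_WW$ says that the Lie derivative of~$W$ along~$\tilde D_t$ is~$AW$.
It follows that $b=\tilde D_tw-Aw$ also satisfies $\tilde\delta b=0$.
Thus the $a_i$ and~$b$ are functions of $(t,y)$.
If $V=0$, we subtract from~$w$ a particular solution of the inhomogeneous equation,
given by the Cauchy--Kovalevskaya theorem, and obtain~\eqref{Lin}.

\emph{The case $V\ne0$.}
The $a_i$ and~$b$ do not involve the potential~$y$, so they depend only on~$t$.
Put $A^*=\sum_ia_i(-D_y)^i=e^{-1}A^\dagger e$ and
\[
\tilde S=e^{-1}(W^\dagger)^{-1}SW^{-1}=\sum_{i\geqslant0}s_iD_y^{k-i},\qquad s_0\ne0.
\]
The operators $A$ and $WF'W^{-1}$ differ by an operator of order at most one.
So (B4) implies that $\tilde S(A+A^*)+[A^*,\tilde S]$ has order at most~$k$.

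Suppose that $a_l\ne0$ for some even $l\geqslant2$, and take the greatest such~$l$.
The first summand has the leading term $2a_ls_0D_y^{k+l}$.
The second has the leading term $-na_n(D_ys_i)D_y^{k-i+n-1}$, where $s_i$ is the first coefficient outside~$\K_0$,
and it vanishes if there is no such coefficient.
These terms must cancel, so $na_nDs_i=2a_ls_0e$.
Then $e$ is a $\K_0$-multiple of $D\log s_0$ if $i=0$, and of $Ds_i$ if $i>0$. This contradicts $\E e\ne0$.

After an affine change of~$w$ with coefficients depending on~$t$, which removes $a_0$ and~$b$,
the equation $\tilde D_tw=Aw$ thus contains only odd powers of~$D_y$.
Every $w_i=D_y^iw$ satisfies the same equation, so $\tilde D_t(w_i^2)$ is a total $y$-derivative of a differential function.
Since $D_t(e\phi)=e\tilde D_t\phi+D(\sigma\phi)$, all $ew_i^2$ are conserved densities of~$\mathcal L$.
From $w_i'=D_y^i\tilde\delta w+w_{i+1}y'$ we see that for large~$i$ the function~$w_i$ has order $i+\ord W$.
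It is then affine in its highest derivative, so the characteristic of $ew_i^2$ has order $2(i+\ord W)$.
\end{proof}

\begin{lemma}\label{LemLin}
If $\mathcal L$ is linearizable by a differential substitution near~$p$,
then $\dim\CL_p(\mathcal L)=\infty$ after moving~$p$.
\end{lemma}

\begin{proof}
At a point where $a_n\ne0$, the equation adjoint to~\eqref{Lin} has an infinite-dimensional space of solutions $\phi(t,y)$
by the Cauchy--Kovalevskaya theorem.
Each of them gives the conserved density $\phi\,w\,Dy$ with the characteristic $W^\dagger(\phi Dy)$, where $W=w'-(D_yw)y'\ne0$.
As for characteristics, solutions independent over~$\mathbb C$ are independent over~$\K_0$.
The kernel of the differential operator $W^\dagger$ is finite-dimensional over~$\K_0$, and the claim follows.
\end{proof}

\begin{corollary}\label{CorInf}
If {\rm(A)} or {\rm(B)} holds, then $\dim\CL_p(\mathcal L)=\infty$ at generic points~$p$.
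\end{corollary}

\begin{proof}
For each~$r$ the set of points with $\dim\CL_p(\mathcal L)\geqslant r$ is open.
By the Baire theorem it suffices to show that it is dense.
Conditions (A) and (B) do not depend on the point, so let $p$ be arbitrary.
If $V$ is finite-dimensional, apply Lemmas~\ref{LemInt} and~\ref{LemLin}.

Otherwise (B1) provides a finite-dimensional $\nabla$-invariant $\K_0$-space, of dimension at least~$r$,
consisting of functions with $g'=g'^\dagger$.
On this space $\nabla g=0$ is a linear system of ordinary differential equations in~$t$.
After moving~$p$, a fundamental system of its solutions gives at least $r$ independent characteristics.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T1} and~\ref{T2}]
Choose $K$ greater than $3n+r_0$ and than the constant of Lemma~\ref{LemRes}, and put $N=n(K+2)^2+1$.
Suppose that $\mathcal L$ has two conservation laws that are independent modulo those of order at most~$K$.
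Then (B) holds by Lemmas~\ref{LemRes} and~\ref{LemTwo}, and Corollary~\ref{CorInf} gives case~2.
As $N>K$, this proves the last assertion of Theorem~\ref{T1}.

If $\dim\CL_p(\mathcal L)>N$ and there is no such pair,
then more than $n(K+2)^2$ independent conservation laws have order at most~$K$.
Lemma~\ref{LemBounded} gives~(A), and we are again in case~2.
This proves the alternative and shows that case~2 is equivalent to ``(A) or~(B)''.
Theorem~\ref{T2} now follows from Corollary~\ref{CorFin}.

Finally, let $\dim\CL_p(\mathcal L)=\infty$. If the orders of these conservation laws are unbounded, then $n$ is odd.
If they are bounded, then (A) holds by Lemma~\ref{LemBounded}, and $\mathcal L$ is linearizable by Lemma~\ref{LemInt}.
Conversely, linearizability excludes case~1 by Lemma~\ref{LemLin}, and so does the existence of conservation laws of unbounded order.
\end{proof}

\begin{note}
The alternative 1)--2) also holds for real-analytic equations at real points.
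Complexification preserves the dimensions of spaces of conservation laws,
and each move of~$p$ only avoids a proper analytic subset, so it can be made within the real points.
\end{note}

\section{Examples}

For odd~$n$ the equation $u_t=D^n(u^2)$ has the $n+1$ conserved densities $u,xu,\dots,x^{n-1}u$ and~$u^3$.
Here $\E e$ is proportional to $g=u^a$ with $a=-1-1/n$.
Thus $\theta_1$ has a nonzero tail, and (A) fails.
The function $\nabla g=au^{a-1}D^n(u^2)-2uD^n(u^a)$ contains $u_1^n$ with a nonzero coefficient,
so $\theta_1$ is not conservative and (B) fails too.
Hence the equation belongs to case~1, and $N(n)\geqslant n+1$ for odd~$n$.

The proof produces infinitely many conservation laws in three ways, according as $V$ is zero, one-dimensional or infinite-dimensional.
All three occur.

The equation $u_t=u_3-\frac34u_2^2/u_1$ has $V=0$.
It is mapped to $w_t=w_{xxx}$ by $w=\sqrt{u_1}$, and
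\[
\Gamma(X,Y)=-D^{-1}\Bigl(\frac{DX\,DY}{2u_1}\Bigr).
\]
A linearizing contact transformation would give an operator~$W$ of order zero and hence a polynomial~$\Gamma$.
So, unlike in the second-order result of~\cite{PS}, differential substitutions cannot be replaced by contact transformations in Theorem~\ref{T1}.

The equation $u_t=u^3u_3+3u^2u_1u_2$ has $\dim V=1$.
The potential~$y$ of the density $e=1/u$ and the function $w=x$ satisfy $w_t=w_{yyy}$.
This gives the conserved densities $u^{-1}\bigl((uD)^ix\bigr)^2$.
Adding $u^2u_2$ to the right-hand side corresponds to passing to $w_t=w_{yyy}+w_{yy}$.
The first equation of~\eqref{SystB4} then has no solution, and (A) fails since $\E e\ne0$.
The new equation therefore has only finitely many local conservation laws, although a nonlocal change of variables linearizes it.

For the Sawada--Kotera equation $u_t=u_5+5uu_3+5u_1u_2+5u^2u_1$ the top component of~$\Gamma$ is
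\[
\frac{\xi_1^2+\xi_2^2}{\xi_1\xi_2(\xi_1^2+\xi_1\xi_2+\xi_2^2)}.
\]
This integrable equation satisfies~(B), and by Lemma~\ref{LemPoles} the last factor of the denominator forces $\dim V=\infty$.

\section{Conclusion}

The gap between few and infinitely many conservation laws is a property of analytic scalar evolution equations in one space variable of every order.
In odd orders the equations beyond the gap include the integrable ones, with conservation laws of unbounded order, along with the linearizable ones.
Theorem~\ref{T2} shows that in each order these equations are singled out by finitely many conditions.

The proof gives no upper estimate for $N(n)$, whose least value for $n=2$ is two by~\cite{PS}.
An explicit bound would follow from explicit values of $d_0$ and~$r_0$ in Corollary~\ref{CorFin}.
We also do not know whether a single conservation law of sufficiently high order implies infinitely many.
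The second conservation law is used only in Lemma~\ref{LemTwo}.
Finally, the description of the exact sets of possible finite dimensions, already for $n=3$, remains open.

\end{document}
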